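\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sust}{s_{\rm sust}}
\newcommand{\burst}{s_{\rm burst}}
\newcommand{\cloud}{s_{\rm cloud}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Aut}{Aut}

\title{The Exact Gap between Burst and Sustainable Speeds\\ of Invariant Processes on Regular Trees}
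\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the edges of a regular tree carry bounded i.i.d.\ weights, the best average that a ray reaches along a subsequence of generations can also be maintained at all large generations. Gurel-Gurevich and Hen recently showed that these two quantities, the burst speed and the sustainable speed, can differ if the weights are only automorphism invariant. We determine exactly how far apart they can be.

For invariant weights in $[0,1]$ we prove that
\[
\burst\le 2\sust-\sust^2 ,
\]
and for factors of i.i.d.\ we prove the stronger bound
\[
\burst\le\frac{3\sust-2\sust^2}{2-\sust}.
\]
Apart from $\sust\le\burst$ there is no other constraint. In every degree $d\ge3$, each pair allowed by the first bound is attained by an ergodic bond percolation, and each pair allowed by the second is attained by a factor of i.i.d.\ bond percolation. For arbitrary nonnegative weights the optimal bounds on the ratio of the speeds are $2$ and $3/2$. We also find all possible lower and upper limits of the normalized maximum, which need not converge even for a factor of i.i.d.
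\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We consider nonnegative random weights on the edges of a regular tree, with a law invariant under all automorphisms, and study the largest average weight that can be collected on the way to infinity. There are three standard ways to measure it. The \emph{cloud speed} uses the best vertex of each generation. The \emph{burst speed} follows a single ray and takes the upper limit of its averages, and the \emph{sustainable speed} takes the lower limit. For bounded i.i.d.\ weights the three agree.

Benjamini and Gurel-Gurevich \cite{BGG} studied the burst speed of invariant percolation and asked what changes when the upper limit is replaced by a lower limit. Gurel-Gurevich and Hen \cite{GGH} proved that the cloud and burst speeds of an invariant process always agree, and constructed a process whose sustainable speed is strictly smaller. This leaves the problem of which pairs of speeds can occur, and of whether the answer changes for processes generated from independent randomness. We solve both problems. For weights in $[0,1]$ the largest possible value of $\burst-\sust$ turns out to be
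\[
\frac14\quad\text{for invariant processes},\qquad
3-2\sqrt2\quad\text{for factors of i.i.d.},
\]
whatever the degree of the tree.

\subsection{Model and main results}

Fix $d\ge3$ and put $D:=d-1$. Let $\T$ be the $d$-regular tree, with root $o$. We write $[u,v]$ for the path from $u$ to $v$ and $\B(v,r)$ for the closed ball of radius $r$ around $v$. A \emph{ray} is an infinite self-avoiding path.

A \emph{process} is a random assignment $A=(A_e)$ of weights in $[0,\infty)$ to the edges of $\T$. It is a \emph{bond percolation} if the weights lie in $\{0,1\}$. It is \emph{invariant} if its law is preserved by $\Aut(\T)$, and \emph{ergodic} if in addition every invariant event has probability $0$ or $1$. It is a \emph{factor of i.i.d.} if it is a measurable $\Aut(\T)$-equivariant function of independent uniform labels on the vertices. Factors of i.i.d.\ are ergodic. The same terms apply to other random objects on $\T$.

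Let $A(u,v)$ be the total weight of $[u,v]$, and set
\[
M_n:=\max\{A(o,v):\dist(o,v)=n\}.
\]
With suprema over all rays $\zeta=(\zeta_0,\zeta_1,\dots)$, define
\begin{align*}
\cloud&:=\limsup_{n\to\infty}\frac{M_n}{n},\\
\burst&:=\sup_\zeta\limsup_{n\to\infty}\frac{A(\zeta_0,\zeta_n)}{n},\\
\sust&:=\sup_\zeta\liminf_{n\to\infty}\frac{A(\zeta_0,\zeta_n)}{n}.
\end{align*}
The speeds are measurable for the completed law and do not depend on the root or on the starting vertex of the rays \cite[Section~2]{GGH}. Hence they are almost surely constant when $A$ is ergodic. From the definitions,
\begin{equation}\label{eq:order}
\sust\le\burst\le\cloud,\qquad \sust\le\liminf_{n\to\infty}\frac{M_n}n .
\end{equation}
By \cite[Theorem~1.1]{GGH}, every invariant process satisfies
\begin{equation}\label{eq:GGH}
\burst=\cloud\qquad\text{almost surely}.
\end{equation}

\begin{theorem}[Speeds of invariant processes]\label{thm:inv}
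If $A$ is invariant with weights in $[0,1]$, then almost surely
\[
\sust\le\burst\le2\sust-\sust^2 .
\]
Conversely, if $c\in[0,1]$ and $c\le s\le 2c-c^2$, there is an ergodic bond percolation with $\sust=c$ and $\burst=s$ almost surely.
\end{theorem}

For factors of i.i.d.\ the speeds can still differ, but the admissible region is smaller.

\begin{theorem}[Speeds of factors of i.i.d.]\label{thm:fiid}
If $A$ is a factor of i.i.d.\ with weights in $[0,1]$, then almost surely
\[
\sust\le\burst\le\frac{3\sust-2\sust^2}{2-\sust}.
\]
Conversely, if $c\in[0,1]$ and $c\le s\le(3c-2c^2)/(2-c)$, there is a factor of i.i.d.\ bond percolation with $\sust=c$ and $\burst=s$ almost surely.
\end{theorem}

The gaps $c(1-c)$ and $c(1-c)/(2-c)$ are largest at $c=1/2$ and $c=2-\sqrt2$, which gives the two values quoted above. The next result needs no upper bound on the weights and no moment assumption.

\begin{corollary}[Unbounded weights]\label{cor:unbounded}
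Every invariant process satisfies $\cloud\le2\sust$ almost surely, and every factor of i.i.d.\ satisfies $\cloud\le\frac32\sust$ almost surely. Neither constant can be lowered, even for bond percolation.
\end{corollary}

Our examples also describe how the law of large numbers for the maximum can fail.

\begin{corollary}[Oscillation of the maximum]\label{cor:osc}
As $A$ ranges over ergodic processes with weights in $[0,1]$, the almost sure values of
\[
\Bigl(\liminf_{n\to\infty}\frac{M_n}n,\ \limsup_{n\to\infty}\frac{M_n}n\Bigr)
\]
are exactly the pairs $(c,s)$ of Theorem~\ref{thm:inv}. For factors of i.i.d.\ they are exactly the pairs of Theorem~\ref{thm:fiid}.
\end{corollary}

In first-passage percolation with invariant passage times in $[0,1]$, the time $T_n$ needed to reach generation $n$ therefore obeys the sharp bound $\limsup T_n/n\le(\liminf T_n/n)^{1/2}$.

\subsection{The mechanism behind the two curves}

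We treat both theorems together. Put $\lambda=1$ when dealing with invariant processes and $\lambda=2$ when dealing with factors of i.i.d.

The following heuristic explains the formulas. Suppose that the weights are at most $b$, and that a typical vertex is the starting point of a path of length $n$ and weight $sn$. Suppose also that each far end is shared by about $D^h$ of these paths. The far ends then have density about $D^{-h}$. An invariant set of that density can have its points at mutual distance about $2h$, but a factor of i.i.d.\ can only achieve about $h$. In both cases the distance is $2h/\lambda$.

A ray now has two options. It can run to the end of one path, cross to the end of another, and follow the second one backwards. Alternatively, it can turn into a second path with the same far end, and it can postpone this turn for about $h$ steps. The two options give averages of at least
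\[
\frac{sn}{n+h/\lambda}\qquad\text{and}\qquad b-(b-s)\frac nh .
\]
The first decreases in $h$ and the second increases. They take a common value $c$ when
\[
\frac1{s-c}=\frac\lambda c+\frac1{b-c}.
\]
Accordingly, for $0<b<\infty$ and $0\le c\le b$, we define
\begin{equation}\label{eq:Phi}
\Phi_{\lambda,b}(c):=c+\frac{c(b-c)}{c+\lambda(b-c)}
=b-\frac{\lambda(b-c)^2}{b+(\lambda-1)(b-c)},
\end{equation}
and we put $\Phi_{\lambda,\infty}(c):=(1+1/\lambda)c$. The last expression in \eqref{eq:Phi} shows that $\Phi_{\lambda,b}$ is a continuous, strictly increasing bijection of $[0,b]$.

Call $b<\infty$ a \emph{ceiling} for $A$ if there is a deterministic $C<\infty$ such that, almost surely,
\begin{equation}\label{eq:ceiling}
A(u,v)\le b\dist(u,v)+C\qquad\text{for all }u,v.
\end{equation}
By convention, $b=\infty$ is a ceiling for every process. The results above will follow from the next two theorems.

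\begin{theorem}[Upper bound under a ceiling]\label{thm:upper}
Let $A$ have ceiling $b\in(0,\infty]$. Suppose that $A$ is invariant and $\lambda=1$, or that $A$ is a factor of i.i.d.\ and $\lambda=2$. Then almost surely
\[
\cloud\le\Phi_{\lambda,b}(\sust).
\]
\end{theorem}

\begin{theorem}[Extremal percolations]\label{thm:examples}
Let $\lambda\in\{1,2\}$ and $0<c<b\le1$. There is an ergodic bond percolation with ceiling $b$, which is a factor of i.i.d.\ if $\lambda=2$, such that almost surely
\[
\sust=\liminf_{n\to\infty}\frac{M_n}{n}=c,\qquad \cloud=\Phi_{\lambda,b}(c).
\]
\end{theorem}

\subsection{Assumptions and examples}\label{sec:assumptions}

Weights in $[0,b]$ have ceiling $b$. The weaker requirement \eqref{eq:ceiling} is useful because a percolation can have a ceiling below $1$. This is how we reach the interior of the two regions. A lower bound on the weights cannot be dispensed with: subtracting $c$ from the weights in Theorem~\ref{thm:examples} gives $\sust=0<\burst$.

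The upper bounds also hold for nonnegative weights on vertices. Give each edge the mean of the weights at its endpoints. Up to the contribution of $o$, the new weight of $[o,v]$ lies between the old weights of $[o,v]\setminus\{v\}$ and $[o,v]$, so the speeds are unchanged.

Bernoulli percolation supplies the diagonal. Given $c\in(0,1)$, choose its parameter $p\in(0,c)$ so that
\[
c\log\frac cp+(1-c)\log\frac{1-c}{1-p}=\log D .
\]
Then $M_n/n\to c$ and all three speeds equal $c$, almost surely; see \cite{Biggins,LyonsPemantle} and \cite[Section~13.8]{LP}. The values $c=0$ and $c=1$ are attained by constant weights.

\subsection{Comparison with literature}

For independent weights with exponential moments, the convergence of $M_n/n$ is due to Hammersley, Kingman and Biggins \cite{Hammersley,Kingman,Biggins}. Lyons and Pemantle \cite{LyonsPemantle} computed the sustainable speed on an arbitrary tree, and Benjamini and Peres \cite{BP} introduced and compared the three speeds. In that theory a gap between the speeds comes from the irregularity of the tree. Here the tree is regular and the gap comes from the dependence between the weights.

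For invariant weights the subject begins with H\"aggstr\"om's theorem \cite{Haggstrom} that a bond percolation with marginal at least $2/d$ has infinite clusters with positive probability. The papers \cite{BGG,GGH} bound the speeds from below in terms of the marginal law. Our inequalities do not involve the marginal. The closest earlier result is \cite[Theorem~1.2]{GGH}, which asserts the existence of an invariant process with $\cloud>\sust$. We are not aware of an earlier sharp bound on the gap, for either class of processes. The only result of \cite{GGH} that we need, beyond the basic properties of the speeds, is \eqref{eq:GGH}.

Several of our tools are adapted from earlier work. Removing dead ends repeatedly and controlling the loss by mass transport is a standard argument in invariant percolation \cite{Haggstrom,BLPS}. Our packing bound for factors of i.i.d.\ is a directed version of the bound of Angel, Ray and Spinka \cite[Theorem~11]{ARS} for well-separated vertex sets. Like theirs, it follows Bollob\'as's first-moment method \cite{Bollobas} and the transfer to random regular graphs described in \cite{RV}. Constructions on widely separated scales were used by Tim\'ar \cite{Timar} to obtain a stationary random graph without a growth rate.

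Section~\ref{sec:strategy} outlines the arguments. Section~\ref{sec:arrows} proves the packing bounds, and Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}. In Section~\ref{sec:sharp} we prove Theorem~\ref{thm:examples} and deduce the main results. Section~\ref{sec:discussion} lists some remaining questions.

\section{Strategy of proofs}\label{sec:strategy}

\noindent\textbf{Packing of facing arrows.}
Two paths lie on a common ray only if their ends point towards each other. We therefore work with directed edges. If no two members of a random set of directed edges point towards each other within distance $2m$, the set has density at most $D^{-\lambda m}$, up to a polynomial factor. This is the only point at which the upper bound distinguishes between the two classes of processes.

\medskip
\noindent\textbf{From good paths to a ray.}
If $\cloud>s$, then for infinitely many $n$ the vertices that start a path of length $n$ and weight at least $sn$ have density at least $n^{-2}$. We link two such paths when they can be joined at small cost, and we repeatedly delete every path that lacks a link at one of its ends. No two paths deleted for the same reason are linked at that end. The packing bound then shows that the deleted paths have density $O(n^{-4})$. Some paths remain, and their links produce a ray with a large lower average.

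\medskip
\noindent\textbf{Tiles with a bottleneck.}
The extremal percolations are built from disjoint finite tiles. In each tile, a deep region with weight $c$ per step leads to a spine with weight $b$ per step. Every other way out of the spine passes through a thick layer of zeros, which cancels the gain. A path can thus achieve a high average by stopping at the end of a spine, but no complete crossing of a tile averages more than $c$. We place tiles on a sparse sequence of scales, using an exact tiling when $\lambda=1$ and independent seeds when $\lambda=2$.

\medskip
Throughout we use the mass transport principle \cite{Haggstrom,BLPS}: if a nonnegative random function $F(u,v)$ has a law invariant under the diagonal action of $\Aut(\T)$, then $\E\sum_vF(o,v)=\E\sum_uF(u,o)$.

\section{Geometry of Facing Arrows}\label{sec:arrows}

An \emph{arrow} is a directed edge $e=(u,v)$, with tail $u$ and head $v$.

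\begin{definition}
The arrows $(u,v)$ and $(u',v')$ \emph{face each other} if $\dist(u,u')=\dist(v,v')+2$. Their \emph{gap} is then $\dist(v,v')$. A set of arrows is \emph{$m$-sparse} if no two of its members face each other with gap at most $2m$.
\end{definition}

Thus two arrows face each other when $u,v,\dots,v',u'$ is a self-avoiding path, where $v=v'$ is allowed. In particular, the members of an $m$-sparse set have distinct heads. For an invariant random set $I$ of arrows, let $\dens(I)$ be the expected number of its members with head $o$.

\begin{proposition}[Packing bound]\label{prop:packing}
There is $\kappa=\kappa(d)<\infty$ with the following property. Let $m\ge1$ and let $I$ be an almost surely $m$-sparse random set of arrows. If $I$ is invariant and $\lambda=1$, or if $I$ is a factor of i.i.d.\ and $\lambda=2$, then
\[
\dens(I)\le\kappa m^2D^{-\lambda m}.
\]
\end{proposition}

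Fix $m$. For $e=(u,v)$ and $0\le j\le m$, put
\[
\mathcal C_j(e):=\{z:\dist(v,z)=j,\ \dist(u,z)=j+1\},\qquad
\mathcal C(e):=\bigcup_{j=0}^m\mathcal C_j(e).
\]
We call $\mathcal C(e)$ the \emph{cone} of $e$. Note that $|\mathcal C_j(e)|=D^j$.

\begin{lemma}\label{lem:cones}
Let $e,e'$ be distinct members of an $m$-sparse set, and suppose that $\mathcal C_j(e)$ meets $\mathcal C_{j'}(e')$. Then $j\ne j'$, and the head of one of the two arrows lies in the cone of the other.
\end{lemma}

\begin{proof}
Write $e=(u,v)$ and $e'=(u',v')$, and let $z$ be a common vertex. The paths $[u,z]$ and $[u',z]$ begin with $e$ and $e'$. Let $w$ be the vertex at which they merge. If $w\notin\{u,u'\}$, then $e$ and $e'$ face each other with gap at most $j+j'\le2m$, which is excluded. So we may assume by symmetry that $w=u'$. Then $[u',z]$ is a final segment of $[u,z]$, and it is a proper one because $e\ne e'$. Hence $j'<j$ and $v'\in\mathcal C(e)$.
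\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:packing} for $\lambda=1$]
Let the head of each $e\in I$ send unit mass to every vertex of $\mathcal C_m(e)$. By Lemma~\ref{lem:cones}, each vertex receives at most one unit. Hence $D^m\dens(I)\le1$.
\end{proof}

For $\lambda=2$ we first treat arrows with disjoint cones.

\begin{lemma}[Disjoint cones]\label{lem:disjoint}
Let $J$ be a factor of i.i.d.\ set of arrows whose cones are almost surely pairwise disjoint. Then
\[
\dens(J)\le\beta:=9d(\log d)\,mD^{-2m}.
\]
\end{lemma}

\begin{proof}
Since $\dens(J)\le1$, we may assume that $\beta<1$. For even $N$, let $G_N$ be the configuration model: each of $N$ vertices has $d$ half-edges, and these are paired uniformly at random. We identify an arrow with its half-edge at its head.

Given a set $S$ of half-edges, consider for each $\sigma\in S$ the non-backtracking walks of length $0,1,\dots,m$ that start at the vertex of $\sigma$ and do not leave it through $\sigma$. Call $S$ \emph{spread} if all these walks, over all $\sigma\in S$, have distinct endpoints. Subsets of spread sets are spread.

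Fix $S$ with $|S|=k$, and reveal the pairs used by the walks of length at most $m-1$. If their endpoints are not distinct, $S$ is not spread. Otherwise the walks of length $m-1$ can be continued through $Q:=kD^m$ distinct half-edges, none of which has been paired yet. For $S$ to be spread, no two of these may be paired with each other. Pair them one at a time. If this has not happened before step $i$, it happens at step $i$ with conditional probability at least $(Q-i)/(dN)$. Therefore
\[
\P(S\text{ is spread})\le\exp\Bigl\{-\frac{Q(Q-1)}{2dN}\Bigr\}.
\]
Take $k=\lceil\beta N\rceil$ and sum over the at most $(edN/k)^k$ choices of $S$. The probability that $G_N$ has a spread set of size $k$ is at most
\[
\exp\Bigl\{\beta N\Bigl(\log\frac{ed}{\beta}-\frac{\beta D^{2m}}{2d}\Bigr)+o(N)\Bigr\}.
\]
Since $\beta\ge D^{-2m}$, we have $\log(ed/\beta)\le4m\log d$, while $\beta D^{2m}/(2d)=\frac92m\log d$. So this probability tends to $0$.

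We now transfer $J$ to $G_N$. Let $J_r'$ consist of the arrows whose conditional probability of belonging to $J$, given the labels within distance $r$ of the head, exceeds $1/2$. By martingale convergence, $\P(e\in J'_r\triangle J)\to0$ as $r\to\infty$. Obtain $J_r$ from $J'_r$ by discarding every arrow whose cone meets the cone of another member of $J'_r$. The cones of $J_r$ are disjoint, and membership in $J_r$ is decided by an equivariant rule that reads the labels within distance $r+2m$ of the head. Each cone meets only finitely many cones, and those of $J$ are disjoint. Hence $\dens(J_r)\to\dens(J)$.

Put i.i.d.\ uniform labels on $G_N$, and apply the rule for $J_r$ at each half-edge whose vertex has a tree as its neighbourhood of radius $r+4m+1$. The selected set is spread. Indeed, two selected half-edges with intersecting cones would be within distance $2m$ of each other, so both decisions would be made inside one such tree, where the rule gives disjoint cones. As $G_N$ converges locally to $\T$, the selected set has expected size $(\dens(J_r)+o(1))N$. Its size is at most $dN$, and is less than $\lceil\beta N\rceil$ with probability tending to one. Thus $\dens(J_r)\le\beta$, and we let $r\to\infty$.
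\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:packing} for $\lambda=2$]
Mark each member of $I$ independently with probability $1/(m+1)$, using a new independent label at its head. Let $J$ be the set of marked arrows whose head lies in the cone of no other marked arrow. This is a factor of i.i.d., and its cones are disjoint by Lemma~\ref{lem:cones}. The same lemma shows that the head of a member of $I$ lies in the cones of at most $m$ other members. Hence
\[
\dens(J)\ge\frac1{m+1}\Bigl(1-\frac1{m+1}\Bigr)^m\dens(I)\ge\frac{\dens(I)}{e(m+1)},
\]
and Lemma~\ref{lem:disjoint} gives the claim.
\end{proof}

\section{Good Paths, Trimming and the Upper Bound}\label{sec:upper}

Theorem~\ref{thm:upper} will follow from the next statement.

\begin{proposition}\label{prop:ray}
Let $A$, $b$ and $\lambda$ be as in Theorem~\ref{thm:upper}. Let $0<c<s<b$ with $s>\Phi_{\lambda,b}(c)$, and suppose that $\cloud>s$ almost surely. Then $\sust\ge c$ with positive probability.
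\end{proposition}

\subsection{Good paths and links}

We keep the hypotheses of Proposition~\ref{prop:ray} throughout this subsection and the next. If $b<\infty$, the inequality $s>\Phi_{\lambda,b}(c)$ is equivalent to
\[
\frac{b-s}{b-c}<\frac{\lambda(s-c)}{c}.
\]
The left side lies in $(0,1)$, so we may choose $\eta\in(0,1)$ with
\begin{align}
c\Bigl(1+\frac\eta\lambda\Bigr)&<s,\label{eq:eta1}\\
(b-c)\eta&>b-s.\label{eq:eta2}
\end{align}
If $b=\infty$, we take $\eta=1$. Then \eqref{eq:eta1} still holds, and \eqref{eq:eta2} will not be needed.

Almost surely, $M_n\ge sn$ for infinitely many $n$. By the Borel--Cantelli lemma, there are arbitrarily large $n$ with
\begin{equation}\label{eq:pn}
\P(M_n\ge sn)\ge n^{-2}.
\end{equation}
Fix such an $n$, as large as the estimates below require, and put
\[
h:=\lceil\eta n\rceil,\qquad m_0:=\lceil6\log_Dn\rceil,\qquad m_1:=\lceil h/\lambda\rceil+m_0 .
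\]

Call a vertex $a$ a \emph{start} if some $x$ satisfies $\dist(a,x)=n$ and $A(a,x)\ge sn$. Add independent uniform labels to the vertices, and let $x(a)$ be the vertex with the largest label among all such $x$. The \emph{good path} of $a$ is $[a,x(a)]$. Its two end edges, directed outwards, are the \emph{foot} $f(a)$, with head $a$, and the \emph{top} $g(a)$, with head $x(a)$. These objects, and all those derived from them below, are jointly invariant. They are factors of i.i.d.\ if $A$ is.

\begin{definition}
Two distinct starts $a,a'$ are \emph{foot-linked} if $f(a)$ and $f(a')$ face each other with gap at most $2m_0$. They are \emph{top-linked} if one of the following holds:
\begin{enumerate}[label=(T\arabic*)]
\item $g(a)$ and $g(a')$ face each other with gap at most $2m_1$;
\item $g(a)=g(a')$ and $\dist(a,a')>2h$.
\end{enumerate}
\end{definition}

Both relations are symmetric, and each start is linked to only finitely many others. If $b=\infty$, then $h=n$ and (T2) never occurs.

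\begin{lemma}[Links produce a ray]\label{lem:links}
Let $U$ be a nonempty set of starts, each of which is foot-linked to a member of $U$ and top-linked to a member of $U$. If $n$ is large enough, then $\sust\ge c$.
\end{lemma}

\begin{proof}
Choose $a_1,a_1',a_2,a_2',\dots$ in $U$ so that $a_i'$ is top-linked to $a_i$, and $a_{i+1}$ is foot-linked to $a_i'$.

In case (T1), the path $[a_i,a_i']$ consists of the good path of $a_i$, a connecting path of length at most $2m_1$, and the reversed good path of $a_i'$. In case (T2), it consists of the first $t$ edges of the good path of $a_i$, followed by the first $t$ edges of the good path of $a_i'$ in reverse order, for some $t$ with $h<t<n$. In both cases it begins with the reverse of $f(a_i)$ and ends with $f(a_i')$. Since $f(a_i')$ faces $f(a_{i+1})$, the concatenation of
\[
[a_1,a_1'],\ [a_1',a_2],\ [a_2,a_2'],\ \dots
\]
never backtracks. It is therefore a ray.

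Consider the block $[a_i,a_{i+1}]$ of this ray, and recall that the weights are nonnegative. In case (T1),
\[
A(a_i,a_{i+1})-c\dist(a_i,a_{i+1})\ge2sn-c(2n+2m_1+2m_0).
\]
This is nonnegative for large $n$ by \eqref{eq:eta1}, since $m_0=O(\log n)$ and $m_1=\eta n/\lambda+O(\log n)$. In case (T2), the bound \eqref{eq:ceiling} shows that the first $t$ edges of a good path have weight at least $sn-b(n-t)-C$. Hence
\[
A(a_i,a_{i+1})-c\dist(a_i,a_{i+1})\ge2\bigl\{(b-c)t-(b-s)n-C-cm_0\bigr\}.
\]
This is nonnegative for large $n$ by \eqref{eq:eta2}, since $t>\eta n$.

Every block thus has average at least $c$. The blocks have bounded length and the weights are nonnegative, so the lower limit of the averages along the ray is at least $c$.
\end{proof}

\subsection{Trimming}

Let $U_0$ be the set of all starts. Given $U_j$, let $U_{j+1}$ consist of the members of $U_j$ that are foot-linked to some member of $U_j$ and top-linked to some member of $U_j$. Put $U_\infty:=\bigcap_jU_j$. Each start has finitely many links, so every member of $U_\infty$ has links of both kinds inside $U_\infty$.

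\begin{lemma}[Trimming leaves some starts]\label{lem:trim}
If $n$ satisfies \eqref{eq:pn} and is large enough, then $\P(o\in U_\infty)>0$.
\end{lemma}

\begin{proof}
Split the deleted starts into two sets. A start $a\in U_j\setminus U_{j+1}$ belongs to $W_0$ if it has no foot-link in $U_j$, and to $W_1$ otherwise. In the latter case it has no top-link in $U_j$.

Take two members of $W_0$. When the earlier one was deleted, or when both were deleted simultaneously, the other belonged to the current set $U_j$. So they are not foot-linked. For the same reason, no two members of $W_1$ are top-linked.

It follows that $f(W_0)$ is $m_0$-sparse. Since $a$ is the head of $f(a)$, Proposition~\ref{prop:packing} gives
\[
\P(o\in W_0)=\dens(f(W_0))\le\kappa m_0^2D^{-m_0}\le\kappa m_0^2n^{-6}.
\]

The absence of links of type (T1) shows that $g(W_1)$ is $m_1$-sparse. We claim that each arrow is the top of at most $D^h$ members of $W_1$. If $h=n$, this is clear, because at most $D^{n-1}$ paths of length $n$ end with a given arrow. If $h<n$, fix one such member $a$, and let $w$ be the vertex of its good path at distance $h$ from $a$. Any other member with the same top is within distance $2h$ of $a$, since there are no links of type (T2). Its good path therefore also reaches $w$ after exactly $h$ steps, and then continues towards $x(a)$. There are only $D^h$ possible starting vertices for such a path, which proves the claim.

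Let each $a\in W_1$ send unit mass to $x(a)$. By mass transport and Proposition~\ref{prop:packing},
\[
\P(o\in W_1)\le D^h\dens(g(W_1))\le\kappa m_1^2D^{h-\lambda m_1}\le\kappa m_1^2n^{-6}.
\]
As $m_0,m_1=O(n)$, we conclude from \eqref{eq:pn} that $\P(o\in U_\infty)\ge n^{-2}-O(n^{-4})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ray}]
By Lemma~\ref{lem:trim}, the set $U_\infty$ is nonempty with positive probability. On this event, apply Lemma~\ref{lem:links} with $U=U_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that $\cloud>\Phi_{\lambda,b}(\sust)$ with positive probability. We have $\cloud\le b$, and $\Phi_{\lambda,b}$ is continuous and increasing. So there are rationals $0<c<s<b$ with $s>\Phi_{\lambda,b}(c)$ for which the invariant event
\[
\{\sust<c,\ \cloud>s\}
\]
has positive probability. Condition on this event. The conditioned process is invariant and has ceiling $b$. If $A$ is a factor of i.i.d., the event has probability one and the conditioning changes nothing. In either case Proposition~\ref{prop:ray} applies to the conditioned process and contradicts $\sust<c$.
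\end{proof}

\section{Tiles and Sharpness of the Bounds}\label{sec:sharp}

Fix $\lambda\in\{1,2\}$ and $0<c<b\le1$, and put $L:=\lceil1/c\rceil$. For a large integer $R$, called the \emph{scale}, set
\begin{equation}\label{eq:params}
\ell:=\Bigl\lfloor\frac{cR-1}{b-c}\Bigr\rfloor,\qquad t:=\lceil\sqrt R\,\rceil .
\end{equation}
We always take $R$ large enough that $\ell\ge1$ and $R>L$. We shall use the bound $|\B(v,r)|\le3D^r$.

\subsection{The percolation defined by a family of tiles}

A \emph{spine} of scale $R$ is a directed path $\sigma=(z_0,\dots,z_\ell)$. A vertex is \emph{behind} $\sigma$ if its nearest vertex on $\sigma$ is $z_0$. The \emph{core} and the \emph{halo} of $\sigma$ are
\[
N_\sigma:=\bigcup_{i=0}^\ell\B(z_i,R),\qquad H_\sigma:=N_\sigma\cup\B(z_0,\lambda R).
\]
A \emph{tile} is a connected vertex set $K$, together with a spine $\sigma$ such that $N_\sigma\subseteq K\subseteq H_\sigma$. Its boundary $\partial K$ is the set of its vertices that have a neighbour outside $K$. Every vertex of $\partial K$ is at distance at least $R$ from $\sigma$.

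Given a family of pairwise disjoint tiles, possibly of different scales, we define a percolation as follows. For each tile $(K,\sigma)$:
\begin{enumerate}[label=(W\arabic*)]
\item the spine edge $z_{i-1}z_i$ has weight $\lfloor bi\rfloor-\lfloor b(i-1)\rfloor$;
\item an edge whose endpoints lie in $K$, are behind $\sigma$, are at distance at least $L$ from $\partial K$, and are at distances $j-1$ and $j$ from $z_0$, has weight $\lfloor cj\rfloor-\lfloor c(j-1)\rfloor$.
\end{enumerate}
All other edges of $\T$ have weight $0$. The weights lie in $\{0,1\}$ because $c<b\le1$.

\begin{lemma}[Crossing a tile]\label{lem:tile}
Let $K$ be a tile of the family. Then
\begin{align*}
A(u,w)&\le b\dist(u,w)+2&&\text{for }u,w\in K,\\
A(u,w)&\le c\dist(u,w)&&\text{for }u,w\in\partial K.
\end{align*}
\end{lemma}

\begin{proof}
Call a path $[y,u]$ in $K$ a \emph{leg} if $u$ is behind $\sigma$ and $y\in[z_0,u]$. The sums in (W1) and (W2) telescope. So a leg of length $k$ has weight at most $ck+1$, and a spine segment of length $k$ has weight at most $bk+1$. If $u$ and $w$ are both behind $\sigma$, then $[u,w]$ is a union of two legs. Otherwise it consists of at most one leg, at most one spine segment, and edges of weight zero. This proves the first bound.

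Consider a leg $[y,u]$ of length $k$ with $u\in\partial K$. Its last $\min\{k,L\}$ edges have weight zero. Its weight is therefore zero if $k\le L$, and at most $c(k-L)+1$ otherwise. In both cases it is at most $ck$.

Now let $u,w\in\partial K$, and let $z_i,z_j$ be their nearest vertices on $\sigma$, with $i\le j$. If $i=j=0$, then $[u,w]$ is a union of two legs ending in $\partial K$, and the second bound follows. If $i=j>0$, then $A(u,w)=0$. Suppose that $i<j$. The path $[u,z_i]$ either has weight zero or is a leg ending in $\partial K$, so $A(u,z_i)\le c\dist(u,z_i)$. The path $[z_j,w]$ has weight zero and length at least $R$. By \eqref{eq:params},
\[
A(z_i,w)\le c(j-i)+(b-c)\ell+1\le c(j-i)+cR\le c\dist(z_i,w).
\]
Adding the two estimates completes the proof.
\end{proof}

A path meets each tile in a subpath, and the edges that are not inside a tile have weight zero. If a tile contains neither endpoint of the path, the corresponding subpath joins two of its boundary vertices. Lemma~\ref{lem:tile} therefore gives, for all $u,v\in\T$,
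\begin{align}
A(u,v)&\le b\dist(u,v)+4,\label{eq:global-b}\\
A(u,v)&\le c\dist(u,v)+\Delta(u)+\Delta(v),\label{eq:global-c}
\end{align}
where $\Delta(u)$ is the diameter of the tile containing $u$, or $0$ if there is none.

\subsection{Placing spines at one scale}

Let $\Sigma$ be a family of spines of scale $R$. We say that $\sigma=(z_0,\dots,z_\ell)\in\Sigma$ is \emph{well placed} if:
\begin{enumerate}[label=(P\arabic*)]
\item $o$ is behind $\sigma$ and $\dist(o,z_0)=\lambda R+t$;
\item $N_\sigma$ meets the core of no other member of $\Sigma$;
\item writing $[z_0,o]=(w_0,w_1,\dots)$, the balls $\B(w_j,L)$ with $0\le j\le\lambda R-L$ meet the halo of no other member of $\Sigma$.
\end{enumerate}

\begin{lemma}[One scale]\label{lem:one-scale}
For every large $R$ there is an invariant random family $\Sigma_R$ of spines of scale $R$, which is a factor of i.i.d.\ if $\lambda=2$, such that
\[
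\P(\Sigma_R\text{ contains a well-placed spine})\ge\frac14 .
\]
Moreover, the probability $\varepsilon(R)$ that $o$ lies in a halo of $\Sigma_R$ tends to $0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
All cores of scale $R$ have the same size $\nu$, and $\nu\le3(\ell+1)D^R$. Note that $\ell=O(R)$, while $D^t$ grows faster than any power of $R$.

\emph{Case $\lambda=1$.} Here each halo equals the corresponding core. Fix a spine $\sigma$ and let
\[
P:=N_\sigma\cup\B(z_0,R+t).
\]
For large $R$ we have $D^{R+t}\le|P|\le4D^{R+t}$. By Lemma~\ref{lem:tiling}, there is an invariant partition of $\T$ into copies of $P$ in which the position of $o$ is uniform. Let $\Sigma_R$ consist of the corresponding copies of $\sigma$. Their cores are disjoint. The balls in (P3) lie inside the core of the spine in question, so (P2) and (P3) always hold. Exactly $D^{R+t}$ vertices of $P$ are behind $\sigma$ at distance $R+t$ from $z_0$. Hence (P1) holds for some spine with probability at least $1/4$. Finally, $\varepsilon(R)=\nu/|P|\le3(\ell+1)D^{-t}\to0$.

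\emph{Case $\lambda=2$.} Put $\rho:=D^{-2R-t}$. Independently for each vertex $y$, with probability $\rho$, include in $\Sigma_R$ one spine with $z_0=y$, chosen uniformly. This is a factor of i.i.d.: one label at $y$ selects a rank, and a second family of labels orders the vertices at distance $\ell$ from $y$.

For large $R$ each halo has at most $4D^{2R}$ vertices. By mass transport, the expected number of cores containing a given vertex is $\rho\nu$, and the expected number of halos containing it is at most $4D^{-t}$. In particular $\varepsilon(R)\le4D^{-t}\to0$.

There are $dD^{2R+t-1}$ vertices at distance $2R+t$ from $o$. Independently, each of them is the initial vertex of a spine satisfying (P1) with probability $\rho D/d$. The number of such spines has mean $1$, and it is positive with probability at least $1-e^{-1}$.

Given the spine at one vertex, the spines at the other vertices keep their law. The conditional probability that it violates (P2) or (P3) is thus at most
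\[
\rho\nu^2+(2R+1)\cdot3D^L\cdot4D^{-t}
\le\bigl\{9(\ell+1)^2+12(2R+1)D^L\bigr\}D^{-t}=o(1).
\]
So the expected number of spines that satisfy (P1) but are not well placed is $o(1)$. A well-placed spine therefore exists with probability at least $1-e^{-1}-o(1)$.
\end{proof}

\subsection{Combining the scales}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Choose large scales $R_1<R_2<\cdots$ increasing so quickly that, with $n_k:=R_k^2$,
\begin{equation}\label{eq:scales}
|\B(o,n_k)|\sum_{j>k}\varepsilon(R_j)\le2^{-k-3}\qquad\text{for all }k\ge1.
\end{equation}
Take the families $\Sigma_{R_k}$ of Lemma~\ref{lem:one-scale} to be independent. Call $\sigma\in\Sigma_{R_k}$ \emph{active} if its core meets no other core of the same scale and its halo meets no halo of a larger scale. For an active $\sigma$, let $K_\sigma$ be the connected component containing $N_\sigma$ of
\[
N_\sigma\cup\Bigl(H_\sigma\setminus\bigcup_{\sigma'\in\Sigma_{R_k}\setminus\{\sigma\}}H_{\sigma'}\Bigr).
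\]
These tiles are pairwise disjoint. For different scales this holds because the halos of active spines are disjoint. For equal scales the cores are disjoint, and the part of one tile outside its core avoids the whole halo of the other spine.

Let $A$ be the percolation defined by these tiles. It is invariant, and it is a factor of i.i.d.\ if $\lambda=2$. By \eqref{eq:global-b}, it has ceiling $b$.

Let $G_k$ be the event that no halo of scale larger than $R_k$ meets $\B(o,n_k)$. By \eqref{eq:scales}, $\P(G_k^c)\le2^{-k-3}$, so almost surely $G_k$ holds for all large $k$. On $G_k$, every tile meeting $\B(o,n_k)$ has diameter $O(R_k)$. Then \eqref{eq:global-c} gives $M_{n_k}\le cn_k+O(R_k)$. Together with \eqref{eq:order}, this yields
\begin{equation}\label{eq:low}
\sust\le\liminf_{n\to\infty}\frac{M_n}{n}\le c\qquad\text{almost surely}.
\end{equation}

Next let $E_k$ be the event that $G_k$ holds and $\Sigma_{R_k}$ contains a well-placed spine $\sigma$. Then $\P(E_k)\ge1/8$. Work on $E_k$ and write $R=R_k$. The halo of $\sigma$ lies within distance $O(R)$ of $o$, and hence inside $\B(o,n_k)$ for large $k$. By (P2) and the definition of $G_k$, the spine $\sigma$ is active.

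The balls in (P3) lie in $H_\sigma$ and avoid the other halos of scale $R$. Their union is connected and contains $z_0$, so it lies in $K_\sigma$. Consequently $w_0,\dots,w_{\lambda R-L}$ are at distance at least $L$ from $\partial K_\sigma$, and (W2) applies to all the edges between them. By (P1), the path $[o,z_\ell]$ contains these edges and the whole spine, and it has length $\lambda R+t+\ell$. Therefore
\[
\frac{M_{\lambda R+t+\ell}}{\lambda R+t+\ell}
\ge\frac{\lfloor c(\lambda R-L)\rfloor+\lfloor b\ell\rfloor}{\lambda R+t+\ell}.
\]
Since $\ell/R\to c/(b-c)$ and $t/R\to0$, the right side converges as $k\to\infty$ to
\[
\frac{\lambda c(b-c)+bc}{\lambda(b-c)+c}=\Phi_{\lambda,b}(c).
\]
By Fatou's lemma, infinitely many of the events $E_k$ occur with probability at least $1/8$. Thus the invariant event
\begin{equation}\label{eq:high}
\cloud\ge\Phi_{\lambda,b}(c)
\end{equation}
has positive probability.

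If $\lambda=2$, then $A$ is ergodic and \eqref{eq:high} holds almost surely. If $\lambda=1$, almost every ergodic component of the law of $A$ satisfies \eqref{eq:global-b} and \eqref{eq:low} almost surely. A set of components of positive measure also satisfies \eqref{eq:high} almost surely, and we replace $A$ by one of these. In both cases Theorem~\ref{thm:upper} gives
\[
\Phi_{\lambda,b}(c)\le\cloud\le\Phi_{\lambda,b}(\sust)\le\Phi_{\lambda,b}(c).
\]
Hence $\cloud=\Phi_{\lambda,b}(c)$. As $\Phi_{\lambda,b}$ is strictly increasing, we also get $\sust=c$, and then equality holds throughout \eqref{eq:low}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:inv} and~\ref{thm:fiid}]
We have
\[
\Phi_{1,1}(c)=2c-c^2,\qquad\Phi_{2,1}(c)=\frac{3c-2c^2}{2-c}.
\]
The inequalities follow from \eqref{eq:order} and Theorem~\ref{thm:upper} with $b=1$.

For the converse statements, the pairs with $s=c$ were realized in Section~\ref{sec:assumptions}. Suppose that $c<s\le\Phi_{\lambda,1}(c)$, which forces $0<c<1$. The function
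\[
b\longmapsto\Phi_{\lambda,b}(c)=c+\Bigl(\frac\lambda c+\frac1{b-c}\Bigr)^{-1}
\]
maps $(c,1]$ onto $(c,\Phi_{\lambda,1}(c)]$. Choose $b$ with $\Phi_{\lambda,b}(c)=s$. The percolation of Theorem~\ref{thm:examples} has $\sust=c$ and $\cloud=s$, and $\burst=s$ by \eqref{eq:GGH}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unbounded}]
The inequalities are Theorem~\ref{thm:upper} with $b=\infty$. The constants are optimal by Theorem~\ref{thm:examples} with $b=1$, since $\Phi_{\lambda,1}(c)/c\to1+1/\lambda$ as $c\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:osc}]
By Theorem~\ref{thm:upper}, \eqref{eq:order} and the monotonicity of $\Phi_{\lambda,1}$,
\[
\limsup_{n\to\infty}\frac{M_n}{n}\le\Phi_{\lambda,1}\Bigl(\liminf_{n\to\infty}\frac{M_n}{n}\Bigr).
\]
Conversely, every percolation used in the proof of Theorems~\ref{thm:inv} and~\ref{thm:fiid} has $\liminf M_n/n=c$ and $\limsup M_n/n=s$.
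\end{proof}

\section{Discussion and future directions}\label{sec:discussion}

\begin{enumerate}[leftmargin=*]
\item \textit{The lower limit of the maximum.}
In our examples $\liminf M_n/n$ equals the sustainable speed. We have not determined which triples $(\sust,\liminf M_n/n,\cloud)$ can occur. In particular, can the extremal gap be attained by a process for which $M_n/n$ converges?

\item \textit{Finitary factors.}
Whether a spine is active depends on all larger scales, so our factor of i.i.d.\ is not given by a finitary rule. It would be interesting to know the largest gap for finitary factors, and how it depends on the tail of the coding radius.

\item \textit{Prescribed marginals.}
The regions found here allow any marginal law. Fixing the probability that an edge is open imposes the further constraints of \cite{BGG,GGH}. The joint range of this probability and the two speeds is not described by our results.

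\item \textit{Other graphs.}
The proof of Theorem~\ref{thm:upper} uses that the same number $D$ governs both the growth of cones and the merging of paths. It also uses that a non-backtracking walk is a geodesic. The first property fails on general unimodular trees, and the second fails on hyperbolic groups. The sharp inequalities in those settings may therefore be different.
\end{enumerate}

\appendix
\section{Appendix}

The following construction of invariant tilings is standard, and we include it for completeness.

\begin{lemma}\label{lem:tiling}
Let $P$ be a finite connected set of vertices of $\T$. There is an invariant random partition of the vertices of $\T$ into connected sets, each equipped with a graph isomorphism onto $P$, such that the image of $o$ is uniformly distributed on $P$.
\end{lemma}

\begin{proof}
List the edges leaving $P$, and let $v_1,\dots,v_q$ be their endpoints in $P$, with repetitions. Let $\Gamma$ be the free product of $q$ groups of order two, with generators $\gamma_1,\dots,\gamma_q$. On $\Gamma\times P$, put a copy of the edges of $P$ in each set $\{\gamma\}\times P$, and join $(\gamma,v_i)$ to $(\gamma\gamma_i,v_i)$ for all $\gamma$ and $i$. This graph is a $d$-regular tree, which we identify with $\T$.

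The group $\Gamma$ acts freely on the vertices with finitely many orbits. It preserves the partition into the sets $\{\gamma\}\times P$, as well as the second coordinate. It is thus a discrete cocompact subgroup of $\Aut(\T)$, so $\Aut(\T)/\Gamma$ carries an invariant probability measure. Translating the partition by a random coset with this law gives an invariant partition.

For $w,w'\in P$, let each vertex in position $w$ send unit mass to the vertex in position $w'$ of the same part. Mass transport shows that $o$ is equally likely to be in position $w$ and in position $w'$.
\end{proof}

An isomorphism between finite subtrees of $\T$ extends to an automorphism of $\T$. Hence, in the proof of Lemma~\ref{lem:one-scale}, each copy of $P$ contains the full core of its copy of the spine.

\end{document}
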